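\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\gz}{{\mathbb Z}}
\newcommand{\sx}{{\mathbb S}}
\newcommand{\ee}{{\bf e}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BBox}{\hspace{1mm}\vrule height6pt width5.5pt depth0pt\hspace{6pt}}

\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{gou}{Goursat Problem}

\title{Discrete and smooth orthogonal systems in the large:
isolated singularities and global approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

Coordinate systems in space whose level surfaces cross at right angles have
been studied since the time of Dupin and Lam\'e. Dupin's theorem forces the
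level surfaces to meet along curvature lines. The classical theory, collected
in the treatises of Darboux \cite{Dar} and Bianchi \cite{Bia}, supplies a
converse: three surfaces that meet orthogonally along curvature lines belong
to exactly one triply orthogonal system. Analytically this is the Goursat
problem for the Lam\'e equations. The classical existence theorem is local,
and so are its modern versions (see, e.g., \cite{BJK}).

The Lam\'e equations later turned out to be integrable. Large families of
solutions were obtained by Zakharov \cite{Zak} with the dressing method, by
Krichever \cite{Kri} from algebraic curves, and by Liu and Ma\~nas \cite{LM}
from vectorial Ribaucour transformations. Ganzha \cite{Gan} showed that
iterated Ribaucour transformations can match given initial data to any finite
order at a point. These constructions do not say what becomes of the solution
with prescribed initial surfaces far from the origin.

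The discrete theory has no such limitation. A discrete orthogonal system, in
the sense of Bobenko \cite{Bob} and of Cie\'sli\'nski, Doliwa and Santini
\cite{CDS}, is a map of the cubic lattice whose elementary quadrilaterals are
inscribed in circles. By Miquel's theorem, seven vertices of an elementary cube
determine the eighth. Barring accidental coincidences, three initial circular
nets of any size therefore generate a lattice of the same size.

Bobenko, Matthes and Suris \cite{BMS} connected the two theories. They proved
that discrete orthogonal systems converge to smooth ones, with all derivatives,
on a {\em sufficiently small} box; see also \cite{BS,BHV}. The restriction has
a reason. As pointed out in \cite{BMS0}, a nonlinear hyperbolic system may blow
up where its discretization does not. For conjugate nets, of which orthogonal
systems are a special case, the blow-up takes place along whole hypersurfaces
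(see the end of Sect.~\ref{s:conj}). This leaves a basic question. Is there a
continuous object that discrete orthogonal systems approximate in the large,
and how singular is it?

We show that there is one, and that for analytic data it is singular at
finitely many points only.

\begin{thm}\label{t:main}
Let $B=[0,L_1]\times[0,L_2]\times[0,L_3]$ be a box of arbitrary size. Let three
real analytic immersed surfaces in $\rz^3$ be parametrized by curvature lines
over the three faces of $B$ through the origin, with parametrizations that
agree on the common edges. Then:
\begin{enumerate}
\item The surfaces extend to a continuous map
$x:B\to\sx^3=\rz^3\cup\{\infty\}$ which is a real analytic triply orthogonal
system outside a finite set $Z$ disjoint from the three faces. There is only
one such map.
\item There are discrete orthogonal systems $x^\eps$, defined on the whole
grid $B\cap(\eps\gz)^3$, such that
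\[
|\delta^\alpha x^\eps-\partial^\alpha x|\le C_{K,\alpha}\,\eps
\]
on every compact $K\subset B\setminus Z$, for all difference quotients
$\delta^\alpha$ and all small $\eps$. The same holds for every family of
non-degenerate discrete orthogonal systems whose initial circular nets converge
in this sense to the three surfaces.
\end{enumerate}
\end{thm}

The ambient space is the M\"obius sphere because the solution may pass through
$\infty$. As with wave fronts, an orthogonal system must carry a smooth
orthonormal frame, but its metric coefficients may vanish
(Definition~\ref{d:os}). This cannot be avoided in the large, since parallel
surfaces reach focal points. Non-degenerate means that the cube-by-cube
construction is unambiguous (Definition~\ref{d:cn}). The set $Z$ can be
non-empty (Sect.~\ref{s:example}). Note that the convergence holds also
{\em beyond} a singular point, in its domain of influence, where estimates of
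Gronwall type do not reach.

The maps $x$ and $x^\eps$ are given by one formula, which involves a linear
Fredholm equation read off the initial surfaces. The set $Z$ is the zero set
of its determinant. The formula has further consequences.
\begin{itemize}
\item It applies to $m$-dimensional systems in $\sx^N$ for all $3\le m\le N$.
For analytic data the solution is continuous, and $Z$ is a finite union of
axis-parallel planes of codimension at least three
(Theorem~\ref{t:analytic}).
\item For all $C^\infty$ data the discrete systems converge outside $Z$, and a
smooth solution on the whole box exists precisely when $Z$ is empty
(Theorem~\ref{t:os}). In particular, the formula produces every smooth
orthogonal system on a box with immersed initial surfaces, and each of them is
a limit of discrete ones on the whole box.
\item Every solution, singular or not, is obtained algebraically from an
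everywhere smooth orthogonal system in a sphere of higher dimension
(Theorem~\ref{t:lift}). This is the main structural result. It also implies
that $Z$ is empty for generic $C^\infty$ data (Theorem~\ref{t:generic}). For
the remaining non-analytic data we give no bound on the size of $Z$.
\item Discrete conjugate nets converge on both sides of their singular set
(Theorem~\ref{t:cn}).
\end{itemize}

Several ingredients are known in other settings. The Fredholm equation is a
form of the dressing method \cite{Zak}; lattice versions are in
\cite{BK,DMS}, and Doliwa \cite{Dol2} identified the $\tau$-function of a
quadrilateral lattice with a Fredholm determinant. The passage from initial
data to a kernel follows the inverse scattering theory of first order
hyperbolic systems \cite{NT} and Kaup's treatment of the three-wave
interaction \cite{Kau}. The constraint (\ref{e:O}) below is an
infinite-dimensional form of the constraint in vectorial Ribaucour
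transformations \cite{LM,Dol1,DFT}, and it corresponds to Zakharov's reduction.
Formula (\ref{e:close}) is the characteristic function of a unitary
colligation \cite{Bro}. To our knowledge the smooth lift, the description of
the singularities and the convergence beyond them are new.

Sect.~\ref{s:approx} contains an approximation theorem for Fredholm equations.
In Sect.~\ref{s:conj} it is used to solve the Goursat problem for conjugate
nets. Sect.~\ref{s:os} translates orthogonality into a condition on the kernel
and constructs the lift. The results on orthogonal systems are proved in
Sect.~\ref{s:goursat}, which ends with an example.

\section{The approximation theorem}\label{s:approx}

\subsection{Notations}

Fix $m\ge3$ and $B=[0,L_1]\times\dots\times[0,L_m]$. The mesh size $\eps\ge0$
is a parameter, and $\eps=0$ stands for the smooth case. Put
$B^\eps=B\cap(\eps\gz)^m$ and $B^0=B$. The parts of $B^\eps$ on the $i$-th axis
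and in the $(i,j)$ coordinate plane are $\PP_i$ and $\PP_{ij}$, and $\PP$ is
the union of all $\PP_{ij}$. With $\ee_i$ the unit vectors of $\rz^m$, we set
for $\eps>0$
\[
\tau_ig(u)=g(u+\eps\ee_i),\qquad \delta_i=\frac{\tau_i-1}{\eps},\qquad
\int_0^a g(s)\,ds=\eps\sum_{s\in\eps\gz,\ 0\le s<a}g(s).
\]
For $\eps=0$ these symbols mean the identity, $\partial_i$ and the ordinary
integral. The Leibniz rule $\delta_i(fg)=(\delta_if)g+(\tau_if)\delta_ig$ holds
in both cases. Smooth means $C^\infty$ up to the boundary, and analytic means
real analytic in a neighborhood. Points of the target space are rows. We drop
the superscript $\eps$ in formulas valid for all $\eps\ge0$.

\begin{dfn}
Let $g$ be smooth on a relatively open subset $U$ of a box. For lattice
functions $g^\eps$ we write $g^\eps\Rightarrow g$ on $U$ if, for each compact
$K\subset U$ and each multi-index $\alpha$, there is a constant $C$ with the
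following property. For all small $\eps$, the difference $\delta^\alpha g^\eps$
is defined and $|\delta^\alpha g^\eps-\partial^\alpha g|\le C\eps$ at all
lattice points $u\in K$ such that $u+\eps\alpha$ still belongs to the grid.
\end{dfn}
This relation is preserved by shifts, differences, products, composition with
smooth functions, and the sums $\int$.

\subsection{A family of Fredholm equations}

Let $\Gamma$ be the disjoint union of $I_1,\dots,I_m$, where $I_i=[0,L_i]$ for
$\eps=0$ and $I_i=\eps\gz\cap[0,L_i-\eps]$ for $\eps>0$. In the latter case
$I_i$ labels the edges of $\PP_i$. For $u\in B^\eps$ let $\Gamma_u$ be the
union of the initial parts $0\le s\le u_i$ (for $\eps>0$: $0\le s<u_i$), and
let $p_i$ be the point $u_i$ of $I_i$.

Let a kernel $F$ on $\Gamma\times\Gamma$ with blocks $F_{ij}$, functions
$Y:\Gamma\to\rz^n$ and $h:\Gamma\to\rz$, and a point $x_0\in\rz^n$ be given.
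For $\eps=0$ the functions are assumed smooth. On $C(\Gamma)$ consider the
operators
\[
T_u\varphi(p)=\varphi(p)+\int_{\Gamma_u}F(p,q)\varphi(q)\,dq .
\]
Let $\Delta(u)=\det T_u$ be the Fredholm determinant, and let $Z=\{\Delta=0\}$
be the compact set where $T_u$ is not invertible. For $u\notin Z$ we write
$f^u=T_u^{-1}f$ and define
\begin{equation}\label{e:x}
x(u)=x_0+\int_{\Gamma_u}h(q)\,Y^u(q)\,dq .
\end{equation}
It is convenient to border $F$ by a row $*$ and a vector-valued column
$\bullet$:
\[
F(*,q)=-h(q),\qquad F(p,\bullet)=Y(p),\qquad F(*,\bullet)=x_0 .
\]
For all rows $p$ and columns $q$ we then define $R^u$ by
\begin{equation}\label{e:R}
R^u(p,q)=F(p,q)-\int_{\Gamma_u}F(p,r)R^u(r,q)\,dr .
\end{equation}
Thus $R^u(\cdot,q)=T_u^{-1}F(\cdot,q)$ on $\Gamma$, and
$R^u(p,\bullet)=Y^u(p)$, $R^u(*,\bullet)=x(u)$.

\begin{lem}\label{l:evol}
If $u$ and $u'=u+\eps\ee_j$ lie outside $Z$, then
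\begin{equation}\label{e:evol}
\delta_jR^u(p,q)=-R^{u'}(p,p_j)\,R^u(p_j,q).
\end{equation}
In particular, with $Y_i(u)=Y^u(p_i)$, $h_j(u)=-R^{u'}(*,p_j)$ and
$\beta_{ij}(u)=-R^{u'}(p_i,p_j)$,
\begin{equation}\label{e:net}
\delta_jx=h_jY_j,\qquad \delta_jY_i=\beta_{ij}Y_j\quad(i\ne j).
\end{equation}
For $\eps=0$ all these functions are smooth outside $Z$, and analytic if
$F,Y,h$ are. Moreover,
\begin{equation}\label{e:det}
\partial_i\log|\Delta|=R^u(p_i,p_i),\qquad
\partial_j\partial_i\log|\Delta|=-\beta_{ij}\beta_{ji}\quad(i\ne j).
\end{equation}
\end{lem}
{\bf Proof.} We have $(\delta_jT_u)\varphi=F(\cdot,p_j)\varphi(p_j)$. For
$\eps=0$ it follows that $T_u$ is of class $C^\ell$ in $u$ as an operator on
$C^\ell(\Gamma)$. For analytic $F$ it is holomorphic in $u$ as an operator on
bounded holomorphic functions on thin convex neighborhoods of the $I_i$. This
gives the regularity. Applying $\delta_j$ to $T_uf^u=f$ we get
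$T_{u'}\delta_jf^u=-F(\cdot,p_j)f^u(p_j)$, which is (\ref{e:evol}) for
$p\in\Gamma$. For $p=*$ apply $\delta_j$ to (\ref{e:R}) and insert the result
just obtained. The first formula in (\ref{e:det}) is Jacobi's formula for the
rank one variation $\partial_iT_u$. The second follows from it by
(\ref{e:evol}). \BBox

\subsection{Approximation for Fredholm equations}

\begin{thm}\label{t:approx}
Suppose that $F^\eps\Rightarrow F$, $Y^\eps\Rightarrow Y$,
$h^\eps\Rightarrow h$ and $x_0^\eps=x_0+O(\eps)$. Then each compact
$K\subset B\setminus Z$ is disjoint from $Z^\eps$ for small $\eps$, and
$x^\eps\Rightarrow x$ on $B\setminus Z$.
\end{thm}
{\bf Proof.} Let $u\in K\cap B^\eps$, and let ${\cal R}$ be the lattice operator
that sums over $\Gamma_u$ with the smooth kernel $R^u$. Eq.~(\ref{e:R}) remains
true up to $O(\eps)$ if $F$ is replaced by $F^\eps$ and the integral by a sum.
Hence $T_u^\eps(1-{\cal R})=1+O(\eps)$ in the maximum norm, and $T^\eps_u$ has
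a uniformly bounded inverse. If $f$ is smooth and $f^\eps=f+O(\eps)$, then
likewise $T_u^\eps f^u=f^\eps+O(\eps)$, so $(f^\eps)^u=f^u+O(\eps)$.

A difference of $R^u(p,q)$ in $p$ and $q$ is obtained by replacing the row $p$
and the column $q$ of $F$ by their differences. So all such differences
converge with rate $O(\eps)$, uniformly for $u\in K$. For differences in $u$,
put $q=p_j$ in (\ref{e:evol}), solve for $R^{u'}(p,p_j)$, and substitute:
\[
\delta_jR^u(p,q)=-\frac{R^u(p,p_j)\,R^u(p_j,q)}{1+\eps R^u(p_j,p_j)} .
\]
By the Leibniz rule, a difference of $R$ of order $\ell+1$ in $u$ is a
polynomial in shifted differences of order at most $\ell$ in $u$ (and of any
order in $p,q$) and in factors $(1+\eps R)^{-1}=1+O(\eps)$. At $\eps=0$ the
same rule computes the corresponding derivative. Induction on $\ell$, on a
slightly larger compact set, completes the proof. \BBox

\section{Conjugate nets}\label{s:conj}

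\subsection{Basic definitions}

\begin{dfn}\label{d:cn}
A smooth map $x$ into $\rz^n$ is a {\em conjugate net} if (\ref{e:net}) holds
with some smooth $Y_i$, $h_i$, $\beta_{ij}$. A lattice map is a {\em discrete
conjugate net} \cite{DS} if its elementary quadrilaterals are planar.

A discrete conjugate net on $B^\eps$ is {\em non-degenerate} if each
$u\notin\PP$ is the top vertex of an elementary three-dimensional cube with the
following property. For each of the three faces through $u$, the images of the
other three vertices span a plane, and $x(u)$ is the only common point of these
three planes.
\end{dfn}
For $\eps>0$, eqs.~(\ref{e:net}) imply planarity: the quadrilateral is parallel
to the span of $Y_i$ and $Y_j$.

\begin{gou}\label{g:cn}
{\bf (for conjugate nets).} Let a map $x:\PP\to\rz^n$ be given such that on
each $\PP_{ij}$ the vectors $\delta_ix$, $\delta_jx$ are linearly independent
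and $\delta_i\delta_jx=c_{ji}\delta_ix+c_{ij}\delta_jx$ with some functions
$c_{ij}$, $c_{ji}$. Extend it to a conjugate net on $B^\eps$.
\end{gou}
For $\eps=0$ the map is assumed smooth on each $\PP_{ij}$. Put
$h_i=|\delta_ix|$ on $\PP_i$, extend $h_i$ to $\PP_{ij}$ by
$\delta_jh_i=c_{ji}h_i$, and set $Y_i=\delta_ix/h_i$ and
$\beta_{ij}=c_{ij}h_j/\tau_jh_i$. Then (\ref{e:net}) holds on $\PP_{ij}$,
together with
\begin{equation}\label{e:adj}
\delta_jh_i=\beta_{ji}\,\tau_ih_j,\qquad \delta_ih_j=\beta_{ij}\,\tau_jh_i .
\end{equation}
If the discrete data satisfy $x^\eps\Rightarrow x$ on each $\PP_{ij}$, then
$h_i^\eps$, $Y_i^\eps$ and $\beta^\eps_{ij}$ converge in the same sense. We take
$\eps$ so small that $h_i>0$ and $\eps^2|\beta_{ij}\beta_{ji}|<1$. The values of
$h_i$ and $Y_i$ on the axes define functions $h$ and $Y$ on $\Gamma$, and we
put $x_0=x(0)$.

\subsection{Linear equations for conjugate nets}

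It remains to read the kernel $F$ off the data. Use coordinates
$(s,t)=(u_i,u_j)$ on $\PP_{ij}$. Define operators $W_t$, $Q_t$ on functions on
$I_i$ by
\[
W_tg(s)=\beta_{ij}(s,t)\int_0^s\beta_{ji}(s',t)g(s')\,ds',\qquad
\delta_tQ_t=W_tQ_t,\qquad Q_0=1,
\]
and set
\begin{equation}\label{e:F}
F_{ij}(\cdot,t)=-Q_{t+\eps}^{-1}\,\beta_{ij}(\cdot,t)\quad(i\ne j),\qquad
F_{ii}=0 .
\end{equation}
The equation for $Q_t$ is linear, so $F$ exists for data of any size. Note that
$F_{ij}(0,t)=-\beta_{ij}(0,t)$, and that
\begin{equation}\label{e:Q}
\delta_t(Q_t^{-1}g_t)=Q_{t+\eps}^{-1}(\delta_tg_t-W_tg_t)
\end{equation}
for every family $g_t$.

\begin{lem}\label{l:F}
For $\eps=0$ the kernel $F$ is smooth, depends continuously on $\beta$, and is
analytic if $\beta$ is. For $\eps>0$ it is a polynomial in the values of
$\beta$. If $\beta^\eps\Rightarrow\beta$, then $F^\eps\Rightarrow F$.
\end{lem}
{\bf Proof.} For $\eps=0$, $W_t$ is a smooth family of bounded operators on
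each $C^\ell(I_i)$. For analytic $\beta$ it is a holomorphic family on the
bounded holomorphic functions on a thin convex neighborhood of $I_i$. This
gives the first claim. For $\eps>0$, $W_t$ is strictly triangular, which gives
the second.

In the lattice $C^\ell$-norm with respect to $s$, the operators $W^\eps_t$ are
uniformly bounded, and on smooth functions they differ from $W_t$ by $O(\eps)$.
Each step $(1+\eps W^\eps_t)^{-1}$ therefore has norm $1+O(\eps)$ and local
error $O(\eps^2)$. Summing the errors, we get
$(Q_t^\eps)^{-1}g^\eps=Q_t^{-1}g+O(\eps)$ in each of these norms whenever
$g^\eps\Rightarrow g$. By (\ref{e:Q}), differences in $t$ are again of this
form. \BBox
\medskip

On $\PP_{ij}$ consider the scalar linear system
\begin{equation}\label{e:lin}
\delta_jy_i=\beta_{ij}y_j,\qquad \delta_iy_j=\beta_{ji}y_i .
\end{equation}
Its solutions are determined by arbitrary {\em axis values}
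$f_i=y_i(\cdot,0)$, $f_j=y_j(0,\cdot)$. The same is true of the solutions
$\tilde h$ of (\ref{e:adj}). For any such pair, the Leibniz rule gives
$\delta_j(\tilde h_iy_i)=\delta_i(\tilde h_jy_j)$. So there is a
{\em potential} $\omega$ with $\delta_i\omega=\tilde h_iy_i$ and
$\delta_j\omega=\tilde h_jy_j$.

\begin{prp}\label{p:plane}
For $u\in\PP_{ij}$ the operator $T_u$ is invertible, and
\[
y_i(u)=f^u(p_i),\qquad y_j(u)=f^u(p_j),\qquad
\omega(u)=\omega(0)+\int_{\Gamma_u}\tilde h\,f^u ,
\]
where $\tilde h$ under the integral denotes the axis values.
\end{prp}
{\bf Proof.} Let $u=(a,b)$. Only the components $I_i$, $I_j$ of $\Gamma$ matter.
Eliminating $y_j$, we see that $g_t=y_i(\cdot,t)$ satisfies
$\delta_tg_t=W_tg_t+\beta_{ij}(\cdot,t)f_j(t)$. By (\ref{e:F}) and (\ref{e:Q}),
\begin{equation}\label{e:top}
y_i(\cdot,b)=Q_b\Big(f_i-\int_0^bF_{ij}(\cdot,t)f_j(t)\,dt\Big),
\end{equation}
and there is a symmetric formula for $y_j(a,\cdot)$.

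Suppose $T_u\varphi=0$, and take $f=(\varphi_i,-\varphi_j)$. Then
$y_i(\cdot,b)=0$ and $y_j(a,\cdot)=0$. System (\ref{e:lin}) can be solved
uniquely backwards from these two sides of the rectangle. For $\eps=0$ this is
a Volterra equation, and for $\eps>0$ each quadrilateral contributes a matrix
with determinant $1-\eps^2\beta_{ij}\beta_{ji}\neq0$. Hence $\varphi=0$ on
$\Gamma_u$, and then on $\Gamma$. So $T_u$ is invertible.

Now let $f=T_u\varphi$. By linearity and symmetry we may assume $\varphi_i=0$.
Then $f_j=\varphi_j$, and (\ref{e:top}) gives $y_i(\cdot,b)=0$. So $y_j$ and
$\omega$ are constant along the side $t=b$. Therefore
$y_i(u)=0=\varphi(p_i)$, $y_j(u)=f_j(b)=\varphi(p_j)$, and
$\omega(u)=\omega(0)+\int_0^b\tilde h_j\varphi_j$. \BBox

\subsection{Approximation theorem for conjugate nets}

\begin{thm}\label{t:cn}
{\bf (approximation of a conjugate net).} Let smooth and discrete data of
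Goursat problem \ref{g:cn} be given, with $x^\eps\Rightarrow x$ on each
$\PP_{ij}$. Define the kernels by (\ref{e:F}). Then, for small $\eps\ge0$:
\begin{enumerate}
\item The set $Z^\eps$ does not meet $\PP$, and (\ref{e:x}) defines a conjugate
net $x^\eps$ on $B^\eps\setminus Z^\eps$ with the given data.
\item $x^\eps\Rightarrow x$ on $B\setminus Z$.
\item For $\eps>0$, a non-degenerate solution of the Goursat problem coincides
with $x^\eps$ outside $Z^\eps$.
\end{enumerate}
\end{thm}
{\bf Proof.} The first claim follows from Lemma~\ref{l:evol} and from
Proposition~\ref{p:plane}, applied to the coordinates of $Y_i$, $Y_j$ and $x$.
The second follows from Lemma~\ref{l:F} and Theorem~\ref{t:approx}.

For the third, fix $\eps$ and vary $\beta$ on the planes, keeping $h$, $Y$ and
$x_0$. By (\ref{e:net}) and (\ref{e:adj}), the data on $\PP$ vary continuously.
Each $\Delta(u)$ is a polynomial in $\beta$ which equals $1$ at $\beta=0$. So
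there are perturbations, tending to zero, for which (\ref{e:x}) is a conjugate
net on all of $B^\eps$. Outside $Z^\eps$ these nets converge to $x^\eps$. They
also converge at every vertex to the non-degenerate solution, by induction on
$u_1+\dots+u_m$: the new vertex lies in three planes, which converge to three
planes with a single common point. \BBox
\medskip

For general conjugate nets $Z$ is large. If
$\beta_{12}=\beta_{23}=\beta_{31}=1$ and $\beta_{21}=\beta_{32}=\beta_{13}=0$
on the respective planes, then $\Delta=1-u_1u_2u_3$. Since $\Delta$ changes
sign, the set $Z$ separates a large box, and it does so for all nearby data.

\section{Orthogonal systems}\label{s:os}

\subsection{Basic definitions}

Let $m\le N$ and $n=N+1$. We work in the unit sphere $\sx^N\subset\rz^n$, and
denote by $e_0,\dots,e_N$ the standard basis of $\rz^n$. Stereographic
projection preserves circles and curvature line parametrizations, so this
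includes the Euclidean case.

\begin{dfn}\label{d:os}
A smooth map $x$ into $\sx^N$ is an {\em orthogonal system} if there are smooth
orthonormal vector fields $v_1,\dots,v_m$, orthogonal to $x$, and functions
$h_i$, $\beta_{ij}$ such that
\[
\partial_ix=h_iv_i,\qquad \partial_jv_i=\beta_{ij}v_j\quad(i\ne j).
\]
A {\em discrete orthogonal system} is a lattice map into $\sx^N$ whose
elementary quadrilaterals are planar, that is, concircular.
\end{dfn}
Where all $h_i\ne0$ this is the classical notion.

\begin{gou}\label{g:os}
{\bf (for orthogonal systems).} Given data of Goursat problem \ref{g:cn} with
values in $\sx^N$, extend them to an orthogonal system on $B^\eps$.
\end{gou}
For $\eps=0$, differentiating $|x|^2=1$ twice gives
$\la\partial_ix,\partial_jx\ra=0$ on $\PP_{ij}$. So the data are exactly the
immersed surfaces in $\sx^N$, parametrized by curvature lines, that agree along
the axes. In this case $|Y_i|=1$ on the planes. After a rotation we assume that
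the smooth data satisfy $x_0=e_0$ and $Y_i(0)=e_i$.

\subsection{The orthogonality constraint}

For points $s,s'$ of the same interval $I_i$ put
\[
M(s,s')=\theta(s-s')\,\la Y(s),Y(s')\ra ,
\]
where $\theta$ equals $1$, $\frac12$, $0$ for positive, zero, negative
argument. For points of different intervals put $M=0$. We use the same letter
for the operator $M\mu(p)=\int M(p,q)\,\mu(dq)$, and we identify a function $g$
with the measure $g\,dq$. The constraint in question is
\begin{equation}\label{e:O}
\begin{gathered}
\la Y(p),Y(q)\ra=\Omega(p,q)+\Omega(q,p),\\
\Omega(p,q)=M(q,p)+\int_\Gamma F(p,r)M(q,r)\,dr .
\end{gathered}
\end{equation}
Let $\psi,\tilde\psi$ be measures on $\Gamma_u$. Regard them as functionals on
$C(\Gamma)$, and put $\mu=\psi T_u$, $\tilde\mu=\tilde\psi T_u$. For
$q\in\Gamma_u$ the function $M(q,\cdot)$ is supported in $\Gamma_u$. Hence the
integral of $\Omega(p,q)$ against $\psi(dp)\tilde\psi(dq)$ equals
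$\tilde\psi(M\mu)$, and (\ref{e:O}) implies
\begin{equation}\label{e:OO}
\la\psi(Y),\tilde\psi(Y)\ra=\tilde\psi(M\mu)+\psi(M\tilde\mu).
\end{equation}

\begin{lem}\label{l:O}
For $\eps\ge0$, the data of Goursat problem \ref{g:os} satisfy (\ref{e:O}) and
\begin{equation}\label{e:Mh}
Mh=-\la Y,x_0\ra .
\end{equation}
Conversely, if (\ref{e:O}) and (\ref{e:Mh}) hold and $|x_0|=1$, then
(\ref{e:x}) takes values in $\sx^N$.
\end{lem}
{\bf Proof.} On the diagonal blocks (\ref{e:O}) is trivial, as $F_{ii}=0$. Fix
$i\ne j$. Let $\tilde h$ be any solution of (\ref{e:adj}) on $\PP_{ij}$, and
let $\tilde x$ satisfy $\delta_i\tilde x=\tilde h_iY_i$,
$\delta_j\tilde x=\tilde h_jY_j$. Put
$y_i=\frac12\la\tilde x+\tau_i\tilde x,Y_i\ra$, and define $y_j$ in the same
way. Then $\frac12\delta_i|\tilde x|^2=\tilde h_iy_i$, the axis values of $y$
are $\la Y,\tilde x(0)\ra+M\tilde h$, and
\begin{equation}\label{e:chi}
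\begin{gathered}
\delta_jy_i-\beta_{ij}y_j=(\tau_i\tilde h_j)\,\chi,\\
\chi=\la Y_i,Y_j\ra+\frac\eps2\big(\beta_{ij}|Y_j|^2+\beta_{ji}|Y_i|^2\big).
\end{gathered}
\end{equation}
For $\eps=0$ the last identity is immediate. For $\eps>0$, both sides are
invariant under translations of $\tilde x$, so we may put $\tilde x=0$ at the
lowest vertex of the quadrilateral. Then $y_i=\frac\eps2\tilde h_i|Y_i|^2$,
$y_j=\frac\eps2\tilde h_j|Y_j|^2$, and
\[
\tau_jy_i=\eps\tilde h_j\la Y_j,\tau_jY_i\ra
+\frac\eps2(\tau_j\tilde h_i)|\tau_jY_i|^2 .
\]
Insert $\tau_jY_i=Y_i+\eps\beta_{ij}Y_j$, and express $\tilde h_i,\tilde h_j$
through $\tau_j\tilde h_i,\tau_i\tilde h_j$ by (\ref{e:adj}). The terms with
$\tau_j\tilde h_i$ cancel, and (\ref{e:chi}) remains.

Take first $\tilde x=x$. Then $y=0$, because $|x|=1$ and $h_i,h_j\neq 0$. This
gives (\ref{e:Mh}) and $\chi=0$. Consequently $y$ solves (\ref{e:lin}) for
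every $\tilde h$. Now take $\tilde x(0)=0$, and let $u$ be the far corner of
$\PP_{ij}$. Apply Proposition~\ref{p:plane} to the potentials $\tilde x$ and
$\frac12|\tilde x|^2$. With $\psi=\tilde hT_u^{-1}$ it gives
\[
|\psi(Y)|^2=2\psi(M\tilde h).
\]
Here $\psi$ is an arbitrary smooth density (for $\eps>0$, an arbitrary
function) on $I_i\sqcup I_j$. So the symmetric kernels on the two sides of
(\ref{e:O}) define the same quadratic form, and their $(i,j)$ blocks coincide.

For the converse, let $u\notin Z$ and $\psi T_u=h$ on $\Gamma_u$. Then
$x-x_0=\psi(Y)$, and (\ref{e:OO}), (\ref{e:Mh}) give
$|x-x_0|^2=-2\la x-x_0,x_0\ra$. \BBox

\subsection{Frames and the lift to a larger sphere}\label{s:frames}

In this subsection $\eps=0$.

\begin{dfn}
A {\em Lam\'e frame} is a smooth function $V$ with values in an orthogonal
group, whose rows $v_0,v_1,\dots$ satisfy $\partial_iv_a=\beta_{ai}v_i$ with
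some functions $\beta_{ai}$, for all $1\le i\le m$ and all $a\ne i$.
\end{dfn}
The row $x=v_0$ of a Lam\'e frame is an orthogonal system, with
$h_i=\beta_{0i}$.

On each $I_i$, differentiation turns $Mb=g$ into a Volterra equation of the
second kind, since $|Y|=1$. So $M$ maps smooth functions bijectively onto
smooth functions that vanish at the initial points, and both $M$ and $M^{-1}$
preserve analyticity. For $a\ne i$ there is thus a unique smooth function
$b_{ai}$ on $I_i$ with
\begin{equation}\label{e:b}
Mb_{ai}=-\la Y,e_a\ra .
\end{equation}
If $a\notin\{1,\dots,m\}$, these functions combine to a function $b_a$ on
$\Gamma$. By (\ref{e:Mh}), $b_0=h$.

The next lemma will be applied with the same $M$ but with other $F$ and $Y$,
and in a space of higher dimension.

\begin{lem}\label{l:frame}
Let smooth $F$ and $Y$ satisfy (\ref{e:O}), and let $Mb_a=-\la Y,e_a\ra$ with
smooth $b_a$ for all $a\notin\{1,\dots,m\}$. Then, wherever $T_u$ is
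invertible, the vectors
\[
v_i=Y^u(p_i)\quad(1\le i\le m),\qquad
v_a=e_a+\int_{\Gamma_u}b_aY^u\quad(\mbox{all other }a)
\]
are the rows of a Lam\'e frame.
\end{lem}
{\bf Proof.} The differential equations are (\ref{e:net}), with $h=b_a$. To
prove orthonormality, let $\mu_i$ be the unit mass at $p_i$, let $\mu_a$ be the
density $b_a$ on $\Gamma_u$, and put $\psi_i=\mu_iT_u^{-1}$,
$\psi_a=\mu_aT_u^{-1}$. Then $v_i=\psi_i(Y)$ and $v_a-e_a=\psi_a(Y)$. The only
atom of $\psi_i$ is the unit mass at $p_i$, and $\psi_a$ has no atoms. On
$\Gamma_u$, the function $M\mu_i$ equals $\frac12$ at $p_i$ and vanishes
elsewhere, while $M\mu_a=-\la Y,e_a\ra$. So (\ref{e:OO}) gives
\[
\begin{gathered}
\la v_i,v_j\ra=\la e_i,e_j\ra,\qquad \la v_i,v_a-e_a\ra=-\la v_i,e_a\ra,\\
\la v_a-e_a,v_c-e_c\ra=-\la v_a-e_a,e_c\ra-\la v_c-e_c,e_a\ra .
\end{gathered}
\]
These are the required relations. \BBox
\medskip

In particular, the data of Goursat problem \ref{g:os} define a Lam\'e frame
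$V:B\setminus Z\to O(n)$ whose row $v_0$ is the net (\ref{e:x}). We now remove
its singularities by adding dimensions.

\begin{thm}\label{t:lift}
{\bf (smooth lift).} For any smooth data of Goursat problem \ref{g:os} there
are $k\ge0$ and a Lam\'e frame
\[
V^+=\begin{pmatrix}A&E\\ C&D\end{pmatrix}:B\to O(n+k),
\]
smooth on the whole box, with blocks $A$, $D$ of sizes $n$, $k$, such that
$Z=\{\det(1-D)=0\}$ and
\begin{equation}\label{e:close}
V=A+E(1-D)^{-1}C\qquad\mbox{on }B\setminus Z .
\end{equation}
On a neighborhood of a given $z\in Z$ there is also such a frame with $D(z)=1$.
For analytic data these frames can be chosen analytic.
\end{thm}
{\bf Proof.} Take $\eta:\Gamma\to\rz^k$, polynomial on each $I_i$, and put
\[
\kappa=M\eta,\qquad Y^+=(Y,\kappa),\qquad
F^+(p,q)=F(p,q)+\tfrac12\la\kappa(p),\eta(q)\ra .
\]
This adds $\frac12\la\kappa(p),\kappa(q)\ra$ to $\Omega(p,q)$. So $F^+$, $Y^+$
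satisfy the hypotheses of Lemma~\ref{l:frame}, the new functions $b_a$ being
the components of $-\eta$.

{\em Choice of $\eta$.} If $\psi T_u^+=0$, then $\psi$ is a continuous density
on $\Gamma_u$, and (\ref{e:OO}) gives $\psi(Y^+)=0$. Hence $\psi(\kappa)=0$,
and then $\psi T_u=0$. The converse is clear. By the Fredholm alternative,
$T_u^+$ is therefore invertible if and only if $\psi\mapsto\psi(\kappa)$ is
injective on the finite-dimensional space ${\cal N}_u=\{\psi:\psi T_u=0\}$. Now
\[
\psi(\kappa)=\sum_i\int_0^{u_i}\eta(r)
\Big(\int_r^{u_i}M(s,r)\psi(s)\,ds\Big)dr .
\]
The inner integrals vanish identically only for $\psi=0$, again by Volterra's
theory. Since polynomials are dense, for each $u$ a suitable $\eta$ exists with
$k=\dim{\cal N}_u=\dim\ker T_u$. The set of $u$ where $T_u^+$ is invertible is
open, and by the criterion above it can only grow when components are appended
to $\eta$. By compactness, one $\eta$ serves for all $u\in B$.

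{\em Comparison of the frames.} Let $V^+$ be the frame of Lemma~\ref{l:frame},
with the signs of the last $k$ rows reversed. Write
$(T_u^+)^{-1}Y^+=(\Phi^u,\Psi^u)$. Then the rows of $(A,E)$ are
\[
(\Phi^u(p_i),\Psi^u(p_i))\qquad\mbox{and}\qquad
(e_a,0)+\int_{\Gamma_u}b_a\,(\Phi^u,\Psi^u),
\]
and
\[
C=\int_{\Gamma_u}\eta^T\Phi^u,\qquad D=\int_{\Gamma_u}\eta^T\Psi^u-1 .
\]
Since $T_u\varphi=T_u^+\varphi-\frac12\kappa\int_{\Gamma_u}\eta^T\varphi$, we
obtain
\begin{equation}\label{e:TT}
T_u\Phi^u=Y-\tfrac12\kappa C,\qquad T_u\Psi^u=\tfrac12\kappa(1-D).
\end{equation}
If $T_u\varphi=0$, then $\varphi=\Psi^uw$ with the column
$w=\frac12\int\eta^T\varphi=\frac12(D+1)w$, so $Dw=w$. Conversely, if $Dw=w$,
then $T_u\Psi^uw=0$ and $\int\eta^T\Psi^uw=2w$. Thus
\begin{equation}\label{e:ker}
w\mapsto\Psi^uw\quad\mbox{is an isomorphism}\quad\ker(1-D(u))\to\ker T_u .
\end{equation}
This identifies $Z$. It also shows that $D(z)=1$ if $k=\dim\ker T_z$. Outside
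$Z$, (\ref{e:TT}) gives $Y^u=\Phi^u+\Psi^u(1-D)^{-1}C$, and (\ref{e:close})
follows. For analytic data every step preserves analyticity. \BBox

\begin{lem}\label{l:close}
For any Lam\'e frame $V^+$ in $O(n+k)$, formula (\ref{e:close}) defines a
Lam\'e frame in $O(n)$ wherever $1-D$ is invertible.
\end{lem}
{\bf Proof.} For a constant column $c\in\rz^n$ put $y=Vc$ and
$\xi=(1-D)^{-1}Cc$. Then $V^+$ maps $(c,\xi)$ to $(y,\xi)$, so $|y|=|c|$.
Differentiate this relation, and let $\gamma_i$ be the column of the
coefficients $\beta^+_{ai}$ of the last $k$ rows. These rows give
$\partial_i\xi=\gamma_iy_i+D\partial_i\xi$. A row $a\ne i$ among the first $n$
then gives
$\partial_iy_a=\big(\beta^+_{ai}+E_a(1-D)^{-1}\gamma_i\big)y_i$, where $E_a$ is
the corresponding row of $E$. \BBox

\section{Goursat problems and approximation for \\ orthogonal systems}
\label{s:goursat}

\subsection{Goursat problem and approximation in the large}

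\begin{thm}\label{t:os}
{\bf (approximation of an orthogonal system).} Let smooth data of Goursat
problem \ref{g:os} be given, and define $x$ and $Z$ by (\ref{e:x}) and
(\ref{e:F}). Then:
\begin{enumerate}
\item $Z$ does not meet $\PP$, and $x$ is an orthogonal system on
$B\setminus Z$ with the given data. A solution on all of $B$ exists if and only
if $Z$ is empty, and then it equals $x$.
\item For small $\eps>0$ there are discrete orthogonal systems $x^\eps$ on all
of $B^\eps$ such that $x^\eps\Rightarrow x$ on $B\setminus Z$.
\item For any discrete data in $\sx^N$ with $x^\eps\Rightarrow x$ on each
$\PP_{ij}$, formula (\ref{e:x}) gives discrete orthogonal systems on
$B^\eps\setminus Z^\eps$ with $x^\eps\Rightarrow x$ on $B\setminus Z$. Every
non-degenerate discrete solution with these data coincides with $x^\eps$
outside $Z^\eps$.
\end{enumerate}
\end{thm}
{\bf Proof.} Part 3 follows from Theorem~\ref{t:cn} and Lemma~\ref{l:O}. The
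first sentence of part 1 follows from Theorem~\ref{t:cn} and
Lemma~\ref{l:frame}.

Let $\tilde x$ be a solution on $B$. After changes of sign, its $v_i$, $h_i$
and $\beta_{ij}$ agree on $\PP_{ij}$ with those of the data. The compatibility
conditions in Definition~\ref{d:os} are
\[
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\partial_jh_i=\beta_{ji}h_j\qquad(i,j,k\mbox{ distinct}).
\]
Together with that definition, they prescribe the derivatives of each unknown
in all directions transversal to a plane or an axis on which it is given. By
Gronwall's inequality, $\tilde x=x$, with the same coefficients, on every box
$\prod[0,u_i]$ that misses $Z$.

Suppose $Z\ne\emptyset$, and let $z\in Z$ minimize $z_1+\dots+z_m$. The boxes
$\prod[0,\lambda z_i]$, $\lambda<1$, miss $Z$, so the $\beta_{ij}$ are bounded
on them uniformly in $\lambda$. On $\PP_i$ we have $R^u(p_i,p_i)=0$, because
$F_{ii}=0$. By (\ref{e:det}), the gradient of $\log|\Delta|$ is bounded on these
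boxes. Hence $\Delta(z)\ne0$, a contradiction. This proves part 1.

For part 2 we first solve the constraint (\ref{e:O}) explicitly. By
(\ref{e:b}), the vectors $v_a(s)=e_a+\int_0^sb_{ai}Y$, $a\ne i$, are orthogonal
to $v_i(s)=Y(s)$ on $I_i$. So all these vectors form an orthonormal frame, with
\begin{equation}\label{e:ode}
v_a'=b_{ai}v_i\quad(a\ne i),\qquad v_i'=-\sum_{a\ne i}b_{ai}v_a .
\end{equation}
Along $\PP_j$ we have $Y_i=e_i+\int\beta_{ij}Y_j$ and $Y_i\perp Y_j$. Hence
$b_{ij}(t)=\beta_{ij}(0,t)=-F_{ij}(0,t)$. There is thus a smooth kernel
$K_{ij}$ with
\begin{equation}\label{e:K}
F_{ij}(s,t)=-\la Y(s),e_i\ra\,b_{ij}(t)+\int_{I_i}M(s,s')K_{ij}(s',t)\,ds' .
\end{equation}
Insert (\ref{e:K}) into the $(i,j)$ block of (\ref{e:O}), and expand
$\la Y(s),Y(t)\ra$ in coordinates using (\ref{e:b}). The coordinates $i$ and
$j$ cancel against the first terms of $F_{ij}$ and $F_{ji}$. What remains is
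the identity
\begin{equation}\label{e:KK}
K_{ij}(s,t)+K_{ji}(t,s)=\sum_{a\ne i,j}b_{ai}(s)b_{aj}(t),
\end{equation}
with $M$ applied in both variables. As $M$ is injective, (\ref{e:KK}) holds.
The same computation shows, for every $\eps\ge0$, that (\ref{e:b}),
(\ref{e:K}), (\ref{e:KK}) and $F_{ii}=0$ imply (\ref{e:O}).

Now let $\eps>0$ be small and $\lambda\in[0,1]$. Put $b^\eps=\lambda b$ and
$K^\eps=\lambda^2K$ at the lattice points, so that (\ref{e:KK}) persists. On
each axis we use the discretization of curves from \cite{BMS}. Starting from
$v_a(0)=e_a$, set
\[
Y^\eps=\Big(1-\frac{\eps^2}4\sum_{a\ne i}(b^\eps_{ai})^2\Big)^{1/2}v_i
-\frac\eps2\sum_{a\ne i}b^\eps_{ai}v_a ,
\]
and let $\tau_iv_a$ ($a\ne i$) and $-\tau_iv_i$ be the mirror images of $v_a$
and $v_i$ in the hyperplane orthogonal to $Y^\eps$. For $a\neq i$ we then have
$\delta_iv_a=b^\eps_{ai}Y^\eps$ and $\la v_a+\tau_iv_a,Y^\eps\ra=0$, which
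together give (\ref{e:b}) on the lattice.

Define $F^\eps$ by (\ref{e:K}) and $F^\eps_{ii}=0$, and put $h^\eps=b_0^\eps$,
$x_0^\eps=e_0$. By Lemmas~\ref{l:evol} and \ref{l:O}, formula (\ref{e:x}) gives
a discrete orthogonal system outside $Z^\eps$. Each $\Delta^\eps(u)$ is
analytic in $\lambda\in[0,1]$ and equals $1$ at $\lambda=0$. So we can choose
$\lambda\in[1-\eps,1]$ with $Z^\eps=\emptyset$. The recursion for the $v_a$ is
then a one-step scheme for (\ref{e:ode}), consistent to first order, whose
right-hand side is smooth in $\eps$, $\lambda$, $s$ and the frame. Hence
$Y^\eps\Rightarrow Y$ and $F^\eps\Rightarrow F$, and Theorem~\ref{t:approx}
applies. \BBox

\subsection{Singularities of analytic orthogonal systems}

We use two standard facts on semianalytic sets \cite{Loj,BM}. A bounded
semianalytic set is a finite union of connected analytic submanifolds. A point
$z$ in the closure of a semianalytic set is the initial point $u(0)$ of an
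analytic arc $u(t)$ that lies in the set for small $t>0$ (curve selection).

\begin{thm}\label{t:analytic}
{\bf (analytic data).} Let the data of Goursat problem \ref{g:os} be analytic.
Then:
\begin{enumerate}
\item $Z$ is a finite union of sets $\{u\in B:\ u_i=z_i\mbox{ for }i\in J\}$
with $|J|\ge3$. In particular, $Z$ is finite for $m=3$.
\item $x$ is analytic on $B\setminus Z$ and extends continuously to $B$.
\item For $m=3$ no point of $Z$ is removable: the rotation coefficients
$\beta_{ij}$ are not all bounded near it.
\end{enumerate}
\end{thm}
{\bf Proof.} {\em Part 1.} Take an analytic lift $V^+$ on $B$. Then $Z$ is a
finite union of connected analytic submanifolds $S$ on which the rank of $1-D$
is constant. Let $u\in S$ and $D(u)w=w$. Since $V^+$ is orthogonal, $E(u)w=0$.
The rows of $\partial_jD$ are multiples of the row $E_j$, so
$(\partial_jD)w=0$ for all $j$. If $w$ is a local section of $\ker(1-D)$ over
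$S$, its derivative $\dot w$ along $S$ therefore satisfies
$(1-D)\dot w=\dot Dw=0$. Hence $\ker(1-D)$ is one and the same subspace at all
points of $S$.

Fix $w\ne0$ in this subspace and put $\varphi=\Psi^uw$. By (\ref{e:evol}) for
the kernel $F^+$, the derivative $\partial_j\Psi^uw$ is a multiple of
$\Psi^u(p_j)w=E_jw=0$. So $\varphi$ does not depend on $u\in S$. It is an
analytic function on $\Gamma$, non-zero by (\ref{e:ker}), and
\[
T_u\varphi=0,\qquad \varphi(p_i(u))=0\qquad(u\in S,\ 1\le i\le m).
\]
Let $J$ be the set of those $i$ for which $u_i$ has a constant value $z_i$ on
$S$. For $i\notin J$ the function $\varphi$ vanishes on a subinterval of $I_i$,
hence on all of $I_i$. Then $T_u\varphi$ does not depend on $u_i$. So the set
$\{u\in B:u_i=z_i,\ i\in J\}$, which contains $S$, lies in $Z$. It does not
meet $\PP$, and therefore $|J|\ge3$.

{\em Part 2.} Analyticity follows from Lemmas~\ref{l:evol} and \ref{l:F}. Let
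$z\in Z$, and take an analytic lift near $z$ with $D(z)=1$. Then $C(z)=0$,
$E(z)=0$, and $A(z)$ is orthogonal. By (\ref{e:close}),
\[
x=A_0+E_0(1-D)^{-1}C .
\]
We claim that $x(u)\to A_0(z)$ as $u\to z$ in $B\setminus Z$. As
$B\setminus Z$ is dense, this gives the continuous extension. The sets
$\{u\in B\setminus Z:|x(u)-A_0(z)|>c\}$ are semianalytic near $z$. By curve
selection it suffices to prove the claim along an analytic arc $u(t)$ with
$u(0)=z$ and $u(t)\notin Z$ for $t>0$.

Along the arc, the equations of a Lam\'e frame give
\begin{equation}\label{e:arc}
(\dot C,\dot D)=\Theta\,(A,E),\qquad \dot E_0=\vartheta E,
\end{equation}
with an analytic $k\times n$ matrix $\Theta(t)$ and an analytic row
$\vartheta(t)$. No constant row $w\ne0$ satisfies $w\Theta\equiv0$, for
otherwise $wD\equiv w$ and the arc would lie in $Z$. Filter the rows
$w\in\rz^k$ by the order of vanishing of $w\Theta$ at $t=0$, and pass to an
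orthonormal basis of $\rz^k$ adapted to this filtration. This does not change
(\ref{e:close}). The rows of $\Theta$ become
\[
\Theta_l=a_lt^{d_l-1}+O(t^{d_l}),\qquad d_l\ge1,
\]
where the vectors $a_l$ with the same $d_l$ are linearly independent.

Since $E=O(t)$, integration of (\ref{e:arc}) shows that the $l$-th row of $D-1$
is $O(t^{d_l+1})$, and that the $l$-th row of $C$ is
$a_lA(z)\,t^{d_l}/d_l+O(t^{d_l+1})$. By the orthogonality relation
$AC^T+ED^T=0$, the $l$-th column of $E$ is then
$-a_l^T\,t^{d_l}/d_l+O(t^{d_l+1})$. Integrating (\ref{e:arc}) once more, we find
\[
(1-D)_{ll'}=t^{d_l+d_{l'}}\Big(\frac{G_{ll'}}{d_{l'}}+O(t)\Big),\qquad
G_{ll'}=\frac{\la a_l,a_{l'}\ra}{d_l+d_{l'}}
=\int_0^1\la a_l\sigma^{d_l},a_{l'}\sigma^{d_{l'}}\ra\frac{d\sigma}{\sigma}.
\]
The matrix $G$ is the Gram matrix of linearly independent functions, so it is
invertible. With $\Lambda={\rm diag}(t^{d_l})$ we obtain
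\[
(1-D)^{-1}=\Lambda^{-1}O(1)\Lambda^{-1},\qquad C=\Lambda\,O(1),\qquad
E_0=O(t)\,\Lambda ,
\]
the last relation by the second equation in (\ref{e:arc}). Hence
$E_0(1-D)^{-1}C=O(t)$, which proves the claim.

{\em Part 3.} Suppose that all $\beta_{ij}$ are bounded near $z\in Z$. Fix $i$
and a short segment parallel to $\ee_i$, close to $z$, which crosses the plane
$u_i=z_i$ (or ends on it, if $z_i=L_i$) and misses $Z$. A point $u$ near $z$
with $u_i\ne z_i$ can be joined to this segment within its plane
$u_i={\rm const}$, which does not contain $z$. By (\ref{e:det}),
$\partial_i\log|\Delta|$ is bounded at all such $u$, and by continuity in a
punctured neighborhood of $z$. This holds for each $i$ and contradicts
$\Delta(z)=0$. \BBox
\medskip

\noindent
{\bf Proof of Theorem \ref{t:main}.} Map the surfaces to $\sx^3$
stereographically, and apply Theorems~\ref{t:os} and \ref{t:analytic} with
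$m=N=3$. Only uniqueness remains to be shown. Another map with the stated
properties agrees with $x$ near the origin, by part 1 of Theorem~\ref{t:os} for
a small box. By analyticity it agrees with $x$ on the complement of a finite
set, which is connected. By continuity it does so everywhere. \BBox
\medskip

\noindent
{\bf Remarks.}
\begin{itemize}
\item The $h_i$ are analytic on the connected set $B\setminus Z$ and do not
vanish at the origin. So $x$ is an immersion outside a proper analytic subset.
\item The value $F_{ij}(s,t)$ depends only on the data over
$[0,s]\times[0,t]$. Hence three analytic surfaces given over whole quadrants
extend to the whole octant, with a discrete singular set.
\end{itemize}

\subsection{Generic smooth data}

\begin{thm}\label{t:generic}
{\bf (generic data).} The smooth data of Goursat problem \ref{g:os} with
$Z=\emptyset$ form an open and dense set in the $C^\infty$ topology. For such
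data the convergence in Theorem~\ref{t:os} holds on the whole box.
\end{thm}
{\bf Proof.} Openness holds because $T_u$ depends continuously on $u$ and on
the data. For density, take a lift $V^+$ on $B$; we may assume $k\ge1$. For a
constant $g\in O(n+k)$ the product $V^+g$ is again a Lam\'e frame. Denote its
lower right block by $D_g$. If $1-D_g(u)$ is singular, then by orthogonality
$V^+(u)g$ fixes a unit column $(0,w)$, $w\in\rz^k$. The triples $(u,w,g)$ with
this property form a bundle over $B\times\sx^{k-1}$, whose fibers are cosets of
$O(n+k-1)$. Its dimension is
\[
m+(k-1)+\dim O(n+k)-(n+k-1)=\dim O(n+k)-(N+1-m).
\]
Since $m\le N$, its projection to $O(n+k)$ has measure zero. Choose $g\to1$
outside this projection. By Lemma~\ref{l:close}, formula (\ref{e:close})
applied to $V^+g$ gives orthogonal systems on all of $B$. On $\PP$, where $1-D$
is invertible, they converge in $C^\infty$ to the given data. By part 1 of
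Theorem~\ref{t:os}, their own data have $Z=\emptyset$. \BBox

\subsection{Example: a conical point}\label{s:example}

For $\phi=\phi_1(u_1)+\phi_2(u_2)+\phi_3(u_3)$, the Ribaucour transform
\[
x=u-\rho\,\nabla\phi,\qquad \rho=\frac{2\phi}{|\nabla\phi|^2},
\]
of the Cartesian coordinates is triply orthogonal in $\rz^3$. Indeed,
$\partial_ix=h_iv_i$ with
\[
v_i=\ee_i-\frac{2\phi_i'\,\nabla\phi}{|\nabla\phi|^2},\qquad
h_i=1-\rho\,\phi_i'' .
\]
Take $B=[0,2]^3$ and
\[
\phi=\tfrac12(u_1-1)^2-\tfrac12(u_2-1)^2+\tfrac1{12}\,u_3(u_3-1)^2 .
\]
Here $0\le2\phi_3\le\frac13$ and $|\phi_3''|\le\frac23$. One finds $|\rho|<1$
on $\PP_{12}$, $-1\le \rho<1$ on $\PP_{13}$, and $-1<\rho\le\frac43$ on
$\PP_{23}$. So $h_i,h_j>0$ on each $\PP_{ij}$, and the three initial surfaces
are analytic and immersed.

The function $\phi$ has two critical points. At $(1,1,\frac13)$ we have
$\phi\ne0$. The Euclidean frame has no limit there, but
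\[
\frac{x}{|x|^2}=\frac{|\nabla\phi|^2u-2\phi\nabla\phi}
{|\nabla\phi|^2|u|^2-4\phi\la u,\nabla\phi\ra+4\phi^2}
\]
is analytic. The map $x$ merely passes through $\infty$.

At $z=(1,1,1)$ we have $\phi=0$ and $x-z=O(|u-z|)$, so $x$ is continuous with
$x(z)=z$. By uniqueness, $x$ is the solution of Theorem~\ref{t:main}. Its
derivatives at $z$ in the three coordinate directions vanish, while its
derivative in the direction $(1,1,0)$ equals $(1,1,0)$. So $x$ is not
differentiable at $z$, and $z\in Z$.

Finally, replace $\phi$ by $\phi+c$ with a small $c\ne0$. The resulting maps
$x_c:B\to\sx^3$ are analytic everywhere and converge to $x$ away from $z$ as
$c\to0$, but $x_c(z)=\infty$. Thus the solution does not depend continuously on
the data in the uniform norm. This explains why neighborhoods of $Z$ are
excluded in Theorem~\ref{t:main}.

\end{document}
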